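\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\Rey}{\mathcal R}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[2D fractional INS equations with large density jumps]{Well-posedness for 2D fractional inhomogeneous Navier--Stokes equations with bounded density and large jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D inhomogeneous Navier--Stokes equations with dissipation $(-\Delta)^\alpha$, $\frac12<\alpha<1$. For every $H^1$ velocity and every density bounded above and away from zero, we construct a strong solution and prove that it is unique in the Prodi--Serrin class. The solution is global if the density variation is below a negative power of the Reynolds number. The variation may be measured in $L^q$, so jumps of any size are allowed. This removes the multiplier hypothesis from a theorem of Li, Miao and Xue, and replaces their exponential smallness condition by a polynomial, scale-invariant one. The solution is also global if the density is weakly close to a constant, or if $\alpha$ is close to $1$. Examples show that our enstrophy bound needs a power of the Reynolds number, and that Lipschitz solutions need not exist for $\alpha<\frac12$. Global regularity for all data remains open.
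\end{abstract}
\maketitle

\section{Introduction}

This paper studies the Cauchy problem in $\RR^2$ for the fractional inhomogeneous Navier--Stokes (INS) system
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+\Div(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u+\nabla\pi=0,\\
\Div u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$, $u$ and $\pi$ are the density, velocity and pressure, and $\Lambda=(-\Delta)^{1/2}$. The system is invariant under
\begin{equation}\label{scaling}
(\rho,u)(t,x)\longmapsto(\rho,\lambda^{2\alpha-1}u)(\lambda^{2\alpha}t,\lambda x).
\end{equation}

For $\alpha=1$ the energy is critical, and the theory of rough densities is well developed. Weak solutions and the density patch problem are discussed in Lions' book \cite{Lions}. Unique solutions with small density jumps were obtained in \cite{DM12,HPZ}, and local ones with large jumps in \cite{DM13}. Paicu, Zhang and Zhang \cite{PZZ} proved global well-posedness with no smallness at all. Vacuum was admitted in \cite{DM19,PT,HSWZ}, and critical velocities in \cite{DW,D25,HSWZ2,SV}. For hyperdissipative models see \cite{WY}.

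For $\alpha<1$ the energy is supercritical. When $\rho$ is constant, the enstrophy $\|\nabla u\|_{L^2}^2$ decreases and gives global regularity. A variable density creates vorticity and destroys this argument. In the inviscid case it can even produce blow-up under a $C^{1,\gamma}$ force \cite{CLM}.

To our knowledge, the best result for $\frac12<\alpha<1$ is that of Li, Miao and Xue \cite[Theorem 1.1]{LMX}. They construct a global solution when $u_0\in H^1\cap\dot B^\alpha_{p,2}$, $p>\frac2{2\alpha-1}$, and
\begin{equation}\label{LMX}
\|\rho_0-1\|_{L^2\cap L^\infty}\le c\exp\big(-c^{-1}\|u_0\|^2_{H^1\cap\dot B^\alpha_{p,2}}\big).
\end{equation}
For uniqueness they also require $u_0\in\dot B^{\alpha+s}_{p,2}$ with $s>0$, and exponential smallness of $\rho_0-1$ in two Besov multiplier spaces.

We assume only that, for some $K\ge1$,
\begin{equation}\label{data}
K^{-1}\le\rho_0\le K,\qquad u_0\in H^1(\RR^2),\qquad\Div u_0=0 .
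\end{equation}
We measure the velocity by the Reynolds number
\[
\Rey=\Rey(u_0):=\|u_0\|_{L^2}^{2\alpha-1}\|\nabla u_0\|_{L^2}^{2-2\alpha},
\]
which is invariant under \eqref{scaling}.

A \emph{weak solution} on $[0,T]$ consists of a density bounded between two positive constants and a divergence-free $u\in L^\infty_T(L^2)$ such that
\begin{gather*}
\iint\rho(\partial_t\varphi+u\cdot\nabla\varphi)+\int\rho_0\varphi(0)=0,\\
\iint u\cdot\big[\rho(\partial_t\phi+u\cdot\nabla\phi)-\Lambda^{2\alpha}\phi\big]+\int\rho_0u_0\cdot\phi(0)=0
\end{gather*}
for all $\varphi,\phi\in C_c^\infty([0,T)\times\RR^2)$ with $\Div\phi=0$. It is a \emph{strong solution} if moreover $u\in L^\infty_T(H^1)\cap L^2_T(H^{2\alpha})$ and $\partial_tu\in L^2_T(L^2)$. The main result is the following.

\begin{theorem}\label{main}
Let $\frac12<\alpha<1$ and assume \eqref{data}. There are positive constants $c_0,c_1,C_1$, depending only on $\alpha$ and $K$, with the following properties.
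\begin{enumerate}
\item System \eqref{INS} has a maximal strong solution $(\rho,u)$ on $[0,T^*)$, and
\[
T^*-t\ge c_1\|\nabla u(t)\|_{L^2}^{-\frac{2\alpha}{2\alpha-1}}\qquad(0\le t<T^*).
\]
Moreover $\nabla u\in L^1_T(C^\gamma)$ for all $T<T^*$ and $0<\gamma<2\alpha-1$.
\item Let $(\varrho,v)$ be a weak solution on $[0,T]$, $T<T^*$, with the same data. If
\begin{equation}\label{serrin}
v\in L^r_T(L^p),\qquad\frac{2\alpha}r+\frac2p=2\alpha-1,\qquad\frac2{2\alpha-1}<p\le\infty,
\end{equation}
then $(\varrho,v)=(\rho,u)$.
\item If, for some $q\in[\frac2\alpha,\infty]$,
\begin{equation}\label{small}
\|\rho_0-1\|_{L^q}\,\|\nabla u_0\|_{L^2}^{\frac2{q(2\alpha-1)}}\,\Rey^{\frac\alpha{2\alpha-1}}\le c_0,
\end{equation}
then $T^*=\infty$, $\nabla u\in L^1(\RR_+;C^\gamma)$ for $0<\gamma<2\alpha-1$, and
\begin{equation}\label{enst}
\sup_{t\ge0}\|\nabla u(t)\|_{L^2}\le C_1\|\nabla u_0\|_{L^2}.
\end{equation}
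\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{small} is scale invariant. For $q=\infty$ it reads
\[
\|\rho_0-1\|_{L^\infty}\le c_0\Rey^{-\frac\alpha{2\alpha-1}},
\]
and no decay of $\rho_0-1$ is needed. This follows from \eqref{LMX} once $c$ is small enough. The velocities built in \cite{LMX} are bounded, hence satisfy \eqref{serrin}. They are therefore unique without any multiplier hypothesis. Condition \eqref{small} also covers every density in \eqref{data} when $\Rey$ is small. For $q<\infty$ it covers large velocities together with large jumps on a set of small measure.
\end{remark}

We call the data \emph{globally regular} if $\sup_{t<T^*}\|\nabla u(t)\|_{L^2}<\infty$; then $T^*=\infty$ by Theorem \ref{main}(1). In the next theorem neither the velocity nor any $L^q$ norm of $\rho_0-1$ has to be small.

\begin{theorem}\label{second}
Let $\frac12<\alpha<1$ and $K\ge1$, and let all data satisfy \eqref{data}.
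\begin{enumerate}
\item Suppose that $(\rho_0,u_0)$ is globally regular, that $\rho_0^n\to\rho_0$ weakly-$*$ in $L^\infty$, and that $u_0^n\to u_0$ in $H^1$. Then $(\rho_0^n,u_0^n)$ is globally regular for all large $n$.
\item There is $c_K>0$, depending only on $K$, such that $(\rho_0,u_0)$ is globally regular whenever $\alpha\ge\frac34$ and $(1-\alpha)\Rey^{\frac{2\alpha}{3\alpha-2}}\le c_K$.
\end{enumerate}
\end{theorem}

Data with $\rho_0\equiv1$ satisfy \eqref{small}. So (1) applies, for any $u_0$, to the finely mixed densities $\bar\rho(nx)$, where $\bar\rho$ is periodic with mean $1$ and arbitrary contrast. By (2), any fixed data \eqref{data} are globally regular for all $\alpha$ close enough to $1$.

For density patches we obtain the following. In \cite{LMX} the jump is exponentially small and $\gamma<2\alpha-1-\frac1p$.

\begin{proposition}\label{patch}
Let $\frac12<\alpha<1$ and $0<\gamma<2\alpha-1$. Let $\Omega_0$ be a bounded $C^{1,\gamma}$ domain, let $\rho_0=1+\sigma1_{\Omega_0}$ with any $\sigma>-1$, and let $u_0\in H^1$ be divergence free. Then $\rho(t)=1+\sigma1_{\Omega(t)}$, where $\Omega(t)$ is a $C^{1,\gamma}$ domain for every $t<T^*$. Under \eqref{small} this holds for all $t\ge0$.
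\end{proposition}

\begin{proof}
Since $\nabla u\in L^1_T(C^\gamma)$, the flow $X_t$ of $u$ is a measure-preserving $C^{1,\gamma}$ diffeomorphism \cite[Chapter 3]{BCD}, and $\rho(t)=\rho_0\circ X_t^{-1}$. Take $\Omega(t)=X_t(\Omega_0)$.
\end{proof}

Two examples show what cannot be improved.

\begin{proposition}\label{limits}
\begin{enumerate}
\item Let $\frac12<\alpha<1$ and $B>0$. There is $A>0$ such that for every large $R$ there are data with $\rho_0-1,u_0\in C_c^\infty$ and
\[
\Rey(u_0)=R,\qquad\|\rho_0-1\|_{L^\infty}\le AR^{-\frac1{2\alpha}},\qquad\sup_{t<T^*}\|\nabla u(t)\|_{L^2}>B\|\nabla u_0\|_{L^2}.
\]
\item Let $0<\alpha<\frac12$. There are densities $\rho_0$, arbitrarily close to $1$ in $L^2\cap L^\infty$, with the following property. For no $T>0$ and no nonzero divergence-free $u_0\in L^2$ does \eqref{INS} have a weak solution with $u\in L^\infty_T(L^\infty)$ and $\nabla u\in L^1_T(L^\infty)$.
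\end{enumerate}
\end{proposition}

Thus the range of $\alpha$ in Theorem \ref{main} is optimal, except possibly for the lower endpoint $\frac12$. Also, the smallest power of $\Rey$ that guarantees \eqref{enst} for $q=\infty$ lies between $\frac1{2\alpha}$ and $\frac\alpha{2\alpha-1}$. We do not determine this power. Nor do we prove or disprove the statement one would most like, that $T^*=\infty$ for all data \eqref{data}.

We now describe the proof. In \cite{LMX} the solution is compared with the one for constant density, and Gronwall's lemma then costs an exponential. We make no such comparison. Instead we damp the enstrophy above the dissipation frequency. The transport term is then absorbed by the dissipation, and the density enters only through a source proportional to $\rho-1$. This device is in the spirit of the $I$-method \cite{CKSTT}.

The high frequencies are controlled by energy estimates for the acceleration, which use only the bounds on $\rho$. Such estimates go back to Hoff \cite{Hoff}, and we follow their form for $\alpha=1$ in \cite{HSWZ}, including the cancellation $\tr(\nabla u)^3=0$. To start from $H^1$ data and to reach every $\alpha>\frac12$, we truncate the kernel of $\Lambda^{2\alpha}$ in the first estimate and add one further time derivative.

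For uniqueness we adapt the Eulerian duality method of \cite{DW,PT,HSWZ}, in which densities are compared in $\dot H^{-1}$. Theorem \ref{second}(1) is an analogue of the openness theorem of \cite{GIP}.

Section \ref{s2} collects the tools and Section \ref{s3} treats a linear system. Section \ref{s4} contains the a priori estimates. Local existence, uniqueness and the global results are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. The examples are in Section \ref{s8}.

\section{Preliminaries}\label{s2}

Except in Section \ref{s82}, $\frac12<\alpha<1$. Constants $c,C$ depend only on $\alpha$ and $K$ unless stated otherwise.

\subsection{Functional spaces and notation}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The H\"older seminorm is $[\,\cdot\,]_\gamma$, with $[f]_0=\|f\|_\infty$. The Leray projector is $\PP$, and $\QQ=\mathrm{Id}-\PP$. We set $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

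Let $\XX_T$ be the space of divergence-free fields with finite norm
\[
\|\phi\|_{\XX_T}=\|\phi\|_{L^\infty_T(H^\alpha)}+\|\phi\|_{L^2_T(H^{2\alpha})}+\|\partial_t\phi\|_{L^2_T(L^2)} .
\]
It embeds in $C([0,T];H^\alpha)$. By interpolation, for every interval $I\subset[0,T]$,
\begin{equation}\label{interp}
\|\phi\|_{L^2(I;H^s)}\le C|I|^{1-\frac s{2\alpha}}\|\phi\|_{\XX_T}\qquad(\alpha\le s\le2\alpha).
\end{equation}

If $f,g\in\XX_T$, then $f\cdot g\in W^{1,1}(0,T;L^1)\cap L^1_T(H^1)$. After truncation and mollification, this product is an admissible test function in the density equation of any weak solution. It follows that a strong solution satisfies the momentum equation almost everywhere, and that
\begin{equation}\label{energy}
\int\rho|u|^2(t)+2\int_0^t\|\Lambda^\alpha u\|^2=\int\rho_0|u_0|^2 .
\end{equation}

\subsection{Auxiliary lemmas}

\begin{lemma}
For divergence-free $u\in H^{2\alpha}$ we have, with an absolute constant,
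\begin{equation}\label{wente}
\|\QQ(u\cdot\nabla u)\|\le C\|\nabla u\|^2 .
\end{equation}
For $u\in H^\infty$, the commutator $\mathcal C=\Lambda^{2\alpha}(u\cdot\nabla u)-u\cdot\nabla\Lambda^{2\alpha}u$ satisfies
\begin{equation}\label{KP}
\|\mathcal C\|_{4/3}\le C\|\nabla u\|\,\|\Lambda^{2\alpha}u\|_4,\qquad
\|\mathcal C\|\le C\|\nabla u\|_4\|\Lambda^{2\alpha}u\|_4 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Div(u\cdot\nabla u)=-2\det\nabla u$. By \cite{CLMS}, its norm in the Hardy space $\mathcal H^1$ is at most $C\|\nabla u\|^2$. Since $\dot H^1\subset BMO$, we have $\mathcal H^1\subset\dot H^{-1}$, which gives \eqref{wente}.

For $1<s<2$, $1<p,r<\infty$ and $\frac1r=\frac1p+\frac14$, the Kato--Ponce inequality
\[
\|\Lambda^s(fg)-f\Lambda^sg\|_r\le C\big(\|\Lambda^sf\|_4\|g\|_p+\|\nabla f\|_p\|\Lambda^{s-1}g\|_4\big)
\]
follows from \cite[Theorem 1.2]{Li} with $s_1=s$, $s_2=0$. Apply it with $s=2\alpha$, $f=u^j$ and $g=\partial_ju$.
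\end{proof}

Let $\kappa(h)=c_\alpha|h|^{-2-2\alpha}$, normalized by $\int(1-\cos\xi\cdot h)\kappa(h)\,dh=|\xi|^{2\alpha}$. Fix a smooth radial $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$. For $\mu\ge0$ put $\kappa_\mu(h)=\kappa(h)\chi(\mu h)$, and let $\LL_\mu$ be the multiplier with symbol $\int(1-\cos\xi\cdot h)\kappa_\mu(h)\,dh$. Thus $\LL_0=\Lambda^{2\alpha}$.

\begin{lemma}
For $\mu>0$,
\begin{equation}\label{Lmu}
0\le\langle\LL_\mu f,f\rangle\le C\mu^{2\alpha-2}\|\nabla f\|^2,\qquad
\|(\Lambda^{2\alpha}-\LL_\mu)f\|\le C\mu^{2\alpha-1}\|\nabla f\| .
\end{equation}
For $\mu\ge0$ and $u,f\in H^{2\alpha}$ with $\Div u=0$, we have, with an absolute constant,
\begin{equation}\label{cubic}
|\langle\LL_\mu f,u\cdot\nabla f\rangle|\le C\|\nabla u\|\,\|\Lambda^{\alpha+\frac12}f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{Lmu}, use $1-\cos x\le x^2$ on $|h|\le2/\mu$ and $1-\cos x\le|x|$ on $|h|\ge1/\mu$.

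For \eqref{cubic} we may take $u,f$ smooth. Let $\delta_hf=f(\cdot+h)-f$. Symmetrizing and integrating by parts,
\[
\langle\LL_\mu f,u\cdot\nabla f\rangle=-\frac14\iint\nabla\kappa_\mu(h)\cdot\delta_hu\,|\delta_hf|^2\,dx\,dh .
\]
Now $|\nabla\kappa_\mu|\le C\kappa/|h|$, $\|\delta_hu\|\le|h|\|\nabla u\|$ and $\|\delta_hf\|_4\le C\|\Lambda^{1/2}\delta_hf\|$. Finally, $\int\kappa(h)\|\Lambda^{1/2}\delta_hf\|^2dh=2\|\Lambda^{\alpha+1/2}f\|^2$.
\end{proof}

\section{Maximal regularity for the Stokes system with rough density}\label{s3}

\begin{proposition}\label{stokes}
Let $\varrho(t,x)$ be measurable and bounded between two positive constants, and let $v$ satisfy \eqref{serrin}. For $f\in L^2_T(L^2)$ and divergence-free $\phi_0\in H^\alpha$, the system
\[
\varrho(\partial_t\phi+v\cdot\nabla\phi)+\Lambda^{2\alpha}\phi+\nabla P=f,\qquad\phi(0)=\phi_0
\]
has a unique solution $\phi\in\XX_T$, and
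\[
\|\phi\|_{\XX_T}\le C\big(\|\phi_0\|_{H^\alpha}+\|f\|_{L^2_T(L^2)}\big).
\]
Here $C$ depends only on $\alpha$, $p$, the bounds for $\varrho$, and upper bounds for $T$ and $\|v\|_{L^r_T(L^p)}$.
\end{proposition}

\begin{proof}
Test the equation with $\partial_t\phi$, and apply $\PP$ to it to bound $\Lambda^{2\alpha}\phi$. This gives
\[
\ddt\|\Lambda^\alpha\phi\|^2+c\|\partial_t\phi\|^2+c\|\Lambda^{2\alpha}\phi\|^2\le C\|f\|^2+C\|v\cdot\nabla\phi\|^2 .
\]
Since $1+\frac2p=2\alpha-\frac{2\alpha}r$,
\begin{equation}\label{drift}
\|v\cdot\nabla\phi\|\le C\|v\|_p\|\Lambda^{1+\frac2p}\phi\|\le C\|v\|_p\|\Lambda^\alpha\phi\|^{\frac2r}\|\Lambda^{2\alpha}\phi\|^{1-\frac2r}.
\end{equation}
Young's inequality therefore yields
\begin{equation}\label{lin}
\ddt\|\Lambda^\alpha\phi\|^2+c\|\partial_t\phi\|^2+c\|\Lambda^{2\alpha}\phi\|^2\le C\|f\|^2+C\|v\|_p^r\|\Lambda^\alpha\phi\|^2 .
\end{equation}
Gronwall's lemma and $\|\phi(t)\|\le\|\phi_0\|+\int_0^t\|\partial_t\phi\|$ give the estimate.

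The estimate is uniform for the coefficients $(1-\lambda+\lambda\varrho,\lambda v)$, $0\le\lambda\le1$. By \eqref{drift}, the corresponding operators on $\XX_T$ are bounded and depend continuously on $\lambda$. The case $\lambda=0$ is solved by the Fourier transform, so the method of continuity gives existence.
\end{proof}

\section{A priori estimates}\label{s4}

In this section $(\rho,u)$ is a strong solution with $K^{-1}\le\rho\le K$. We write $\dot f=D_tf=\partial_tf+u\cdot\nabla f$, and
\[
w=\dot u,\qquad Y=\|\Lambda^\alpha u\|,\qquad Z=\|\nabla u\|,\qquad W=\|w\| .
\]
The momentum equation reads $\Lambda^{2\alpha}u=-\PP(\rho w)$ and $\nabla\pi=-\QQ(\rho w)$. Also $\QQ w=\QQ(u\cdot\nabla u)$. Hence
\begin{equation}\label{ell}
\|\Lambda^{2\alpha}u\|,\ \|\nabla\pi\|\le KW,\qquad
\|\Lambda^{2\alpha}u\|_4+\|\nabla\pi\|_4\le C\|w\|_4,\qquad\|\QQ w\|\le CZ^2 .
\end{equation}

\subsection{A priori estimates for the velocity and the vorticity}

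\begin{lemma}\label{L1}
For $\mu\ge0$,
\[
\ddt\langle\LL_\mu u,u\rangle+K^{-1}W^2\le C\big(\mu^{4\alpha-2}Z^2+Z^4\big).
\]
For $\mu=0$ the constant depends only on $K$.
\end{lemma}

\begin{proof}
Multiplying the momentum equation by $w$ gives
\[
\int\rho|w|^2+\frac12\ddt\langle\LL_\mu u,u\rangle
=-\langle\LL_\mu u,u\cdot\nabla u\rangle-\langle(\Lambda^{2\alpha}-\LL_\mu)u,w\rangle-\langle\nabla\pi,\QQ w\rangle .
\]
We have $\|\Lambda^{\alpha+1/2}u\|^2\le Z\|\Lambda^{2\alpha}u\|$. By \eqref{Lmu}, \eqref{cubic} and \eqref{ell}, the right side is at most $C(Z^2+\mu^{2\alpha-1}Z)W$. Conclude by Young's inequality.
\end{proof}

Let $\omega=\curl u$. For $N>0$ define
\[
\psi=(1-N^{-2}\Delta)^{-1}\omega,\qquad E=\langle\omega,\psi\rangle,\qquad D=\langle\Lambda^{2\alpha}\omega,\psi\rangle .
\]
Clearly $E\le Z^2$. Split the frequencies at $|\xi|=N$, and note that $1=\alpha\cdot\alpha+(1-\alpha)(1+\alpha)$. This gives
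\begin{equation}\label{split}
Z^2\le\min\big\{2E,\ Y^{2\alpha}(2D)^{1-\alpha}\big\}+N^{2-4\alpha}\|\Lambda^{2\alpha}u\|^2 .
\end{equation}

\begin{lemma}\label{LE}
There is $c_*\in(0,1]$ such that, for $\frac2\alpha\le q\le\infty$ and at almost every time when $Z\le c_*N^{2\alpha-1}$,
\[
E'+D\le C\|\rho-1\|_q^2\,N^{2-2\alpha+\frac4q}\,W^2 .
\]
\end{lemma}

\begin{proof}
Since $D=\|\Lambda^\alpha\psi\|^2+N^{-2}\|\Lambda^{1+\alpha}\psi\|^2$, we have
\begin{equation}\label{psi}
\|\Lambda^s\psi\|\le N^{s-\alpha}D^{1/2}\qquad(\alpha\le s\le1+\alpha).
\end{equation}
Write the momentum equation as $w+\Lambda^{2\alpha}u+\nabla\pi=-(\rho-1)w$ and test it with $-\nabla^\perp\psi$. We obtain
\[
\tfrac12E'+D=\langle\omega,u\cdot\nabla\psi\rangle+\langle(\rho-1)w,\nabla^\perp\psi\rangle .
\]
In the first term insert $\omega=\psi-N^{-2}\Delta\psi$ and integrate by parts. By \eqref{psi} with $s=\frac32$,
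\[
\langle\omega,u\cdot\nabla\psi\rangle=N^{-2}\int\partial_ju^i\,\partial_i\psi\,\partial_j\psi\le N^{-2}Z\|\nabla\psi\|_4^2\le CZN^{1-2\alpha}D .
\]
This is at most $D/4$ if $c_*$ is small. By Sobolev's inequality and \eqref{psi}, the second term is at most
\[
C\|\rho-1\|_qW\|\Lambda^{1+\frac2q}\psi\|\le C\|\rho-1\|_qN^{1-\alpha+\frac2q}WD^{1/2}.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{A priori estimates for the acceleration}
We call a solution \emph{smooth} if $\rho-1$, $u$ and $\nabla\pi$ are $C^\infty$ in time with values in $H^\infty$.

\begin{lemma}\label{L23}
Let the solution be smooth, and let $\mathcal E=\frac12\int\rho|w|^2+\langle\nabla\pi,w\rangle$. Then $cW^2-CZ^4\le\mathcal E\le C(W^2+Z^4)$, and
\begin{equation}\label{lev2}
\mathcal E'+\tfrac12\|\Lambda^\alpha w\|^2\le CZ^{\frac{2\alpha}{2\alpha-1}}W^2 .
\end{equation}
At times when $Z\le1$ we also have, with $H=\|w\|_{H^\alpha}$,
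\begin{equation}\label{lev3}
\ddt\|\Lambda^\alpha w\|^2+c\|\Lambda^{2\alpha}w\|^2\le C(1+H^2)H^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $\mathcal E$ follow from \eqref{ell}. Let $A=(\partial_ju^i)$. Then $\Div w=\tr A^2$ and $\dot A=\nabla w-A^2$. Also $\tr A^3=0$, because $A$ is a traceless $2\times2$ matrix. Hence
\[
\Div\dot w=D_t\Div w+\tr(A\nabla w)=3\tr(A\nabla w)=3\Div(w\cdot\nabla u).
\]
In other words,
\begin{equation}\label{Qw}
\QQ\dot w=3\QQ(w\cdot\nabla u).
\end{equation}
Applying $D_t$ to the momentum equation gives
\begin{equation}\label{weq}
\rho\dot w+\Lambda^{2\alpha}w+D_t\nabla\pi=\mathcal C .
\end{equation}

Multiply \eqref{weq} by $w$, and use $\langle D_t\nabla\pi,w\rangle=\ddt\langle\nabla\pi,w\rangle-\langle\nabla\pi,\dot w\rangle$. By \eqref{Qw}, \eqref{KP} and \eqref{ell},
\[
\mathcal E'+\|\Lambda^\alpha w\|^2=\langle\mathcal C,w\rangle+3\langle\nabla\pi,w\cdot\nabla u\rangle
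\le CZ\|w\|_4^2\le CZW^{2-\frac1\alpha}\|\Lambda^\alpha w\|^{\frac1\alpha}.
\]
Young's inequality gives \eqref{lev2}.

Now suppose $Z\le1$, and put $S=\|\nabla u\|_4\|w\|_4$. Splitting into low and high frequencies gives $\|\nabla u\|_4\le C(Z+\|\Lambda^{2\alpha}u\|_4)$. Therefore $S\le C(1+H)H$. Rewrite \eqref{weq} as
\[
\rho\dot w+\Lambda^{2\alpha}w+\nabla\dot\pi=G:=\mathcal C+\partial_j\pi\,\nabla u^j,\qquad\|G\|\le CS .
\]
For divergence-free fields, $\QQ(u\cdot\nabla v)=\QQ(v\cdot\nabla u)$. Thus
\[
\Lambda^{2\alpha}\QQ w=\QQ\big(\mathcal C+(\Lambda^{2\alpha}u)\cdot\nabla u\big),
\]
and this has norm at most $CS$. Applying $\PP$ and $\QQ$ to the equation, we obtain
\begin{equation}\label{ell2}
\|\Lambda^{2\alpha}w\|+\|\nabla\dot\pi\|\le C(\|\dot w\|+S).
\end{equation}
Multiply the equation by $\dot w$ and use \eqref{Qw}, \eqref{cubic} and \eqref{ell2}:
\begin{align*}
\int\rho|\dot w|^2+\frac12\ddt\|\Lambda^\alpha w\|^2
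&=-\langle\Lambda^{2\alpha}w,u\cdot\nabla w\rangle+\langle G,\dot w\rangle-3\langle\nabla\dot\pi,w\cdot\nabla u\rangle\\
&\le C\|\Lambda^{\alpha+\frac12}w\|^2+CS(\|\dot w\|+S).
\end{align*}
Since $\alpha+\frac12<2\alpha$, we have $\|\Lambda^{\alpha+1/2}w\|^2\le\eta\|\Lambda^{2\alpha}w\|^2+C_\eta H^2$ for every $\eta>0$. Taking $\eta$ small and using \eqref{ell2} again proves \eqref{lev3}.
\end{proof}

\subsection{Smoothing from $H^1$}

\begin{proposition}\label{smooth}
There are $c_1>0$ and $C_1\ge2$ with the following property. Let $z>0$, put $\tau(z)=c_1z^{-\frac{2\alpha}{2\alpha-1}}$, and consider a smooth solution on $[0,T]$ with $Z(0)\le z$. Then, for $0<t\le\min\{T,\tau(z)\}$,
\begin{gather}
Z(t)\le C_1z,\qquad\|\Lambda^{2\alpha}u(t)\|\le Czt^{\frac1{2\alpha}-1},\label{sa}\\
\|\Lambda^sw\|_{L^2(t/2,t;L^2)}\le Czt^{\frac{1-s}{2\alpha}-\frac12}\qquad(0\le s\le2\alpha),\label{sb}\\
\big\|[\nabla u]_\gamma\big\|_{L^2(t/2,t)}\le C_\gamma zt^{\frac12-\frac{1+\gamma}{2\alpha}}\qquad(0\le\gamma<2\alpha-1).\label{sc}
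\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: unit time.} Consider a smooth solution on $[0,1]$ with $\zeta:=\sup_{[0,1]}Z\le c_*$. Lemma \ref{L1} and \eqref{Lmu} give, for $0<\mu\le1$,
\begin{equation}\label{I}
I:=\int_0^1W^2\le C\big(\mu^{2\alpha-2}Z(0)^2+\mu^{4\alpha-2}\zeta^2+\zeta^4\big).
\end{equation}
Choose a time in $(0,\frac14)$ at which $W^2\le4I$, and integrate \eqref{lev2} from it. This gives
\begin{equation}\label{supW}
\sup_{[1/4,1]}W^2+\int_{1/4}^1\|\Lambda^\alpha w\|^2\le C(I+\zeta^4).
\end{equation}
Lemma \ref{LE} with $N=1$ and $q=\infty$ gives $E(1)\le Z(0)^2+CI$. By \eqref{split} and \eqref{supW},
\[
Z(1)^2\le C\big(\mu^{2\alpha-2}Z(0)^2+\mu^{4\alpha-2}\zeta^2+\zeta^4\big).
\]
Since $4\alpha-2>0$, we can fix first $\mu$ and then $c_2\le c_*$ so that
\begin{equation}\label{unit}
\zeta\le c_2\quad\Longrightarrow\quad Z(1)^2\le C_0Z(0)^2+\tfrac14\zeta^2,
\end{equation}
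with some $C_0\ge1$.

By \eqref{I} and \eqref{supW}, $W(1)^2+\int_{1/4}^1H^2\le C\zeta^2$. Choose a time in $(\frac14,\frac12)$ at which $H^2\le C\zeta^2$, and apply Gronwall's lemma to \eqref{lev3} from it. We get
\begin{equation}\label{unit2}
W(1)+\|w\|_{L^2(1/2,1;H^{2\alpha})}\le C\zeta .
\end{equation}
Since $\Lambda^{2\alpha}u=-\PP(\rho w)$, the Littlewood--Paley blocks of $\nabla u$ satisfy
\[
\|\dot\Delta_j\nabla u\|_\infty\le C\min\{2^jZ,\ 2^{j(1-2\alpha)}\|w\|_\infty\}.
\]
As $H^{2\alpha}\subset L^\infty$, summation in $j$ gives
\begin{equation}\label{unit3}
\big\|[\nabla u]_\gamma\big\|_{L^2(1/2,1)}\le C_\gamma\zeta\qquad(0\le\gamma<2\alpha-1).
\end{equation}

\emph{Step 2: scaling.} Let $Z^*(t)=\sup_{[0,t]}Z$. The scaling \eqref{scaling} with $\lambda=t^{\frac1{2\alpha}}$ maps $[0,t]$ to $[0,1]$ and multiplies $Z$ by $t^{1-\frac1{2\alpha}}$. Suppose that $t^{1-\frac1{2\alpha}}Z^*(t)\le c_2$. Applying \eqref{unit} on each $[0,t']$ with $t'\le t$ gives $Z^*(t)^2\le C_0z^2+\frac14Z^*(t)^2$. Hence $Z^*(t)\le C_1z$ with $C_1=2\sqrt{C_0}$.

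Define $c_1$ by $\tau(z)^{1-\frac1{2\alpha}}C_1z=c_2/2$. By continuity, $Z^*(t)\le C_1z$ for $t\le\min\{T,\tau(z)\}$. The remaining bounds are the rescaled forms of \eqref{unit2} and \eqref{unit3}.
\end{proof}

Summing over dyadic time intervals, \eqref{sb} bounds $w$ in $L^2(0,\tau(z);L^2)$. Likewise \eqref{sc} bounds $[\nabla u]_\gamma$ in $L^1(0,\tau(z))$, because $1+\gamma<2\alpha$.

\section{Proof of Theorem \ref{main}: the existence part}\label{s5}

\subsection{Regular density}

\begin{lemma}\label{regular}
If \eqref{data} holds and $\rho_0-1,u_0\in H^\infty$, there is a smooth solution on a maximal interval $[0,T_s)$. If $T_s<\infty$, then
\begin{equation}\label{crit}
\|u\|_{L^\infty(0,T_s;L^\infty)}+\|\nabla u\|_{L^2(0,T_s;L^\infty)}=\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\XX^k_T$ consist of the fields whose space derivatives of order at most $k$ lie in $\XX_T$. In this proof constants may depend on $k$ and on the data.

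\emph{Step 1: existence in $\XX^k_T$ for $k\ge2$.} Let $\|v\|_{\XX^k_T}\le\Theta$, with $\Theta\ge1$ and $T^{1/2}\Theta\le1$. Let $\varrho$ be $\rho_0$ transported by $v$. Then $\|\varrho-1\|_{L^\infty_T(H^{k+1})}\le C\|\rho_0-1\|_{H^{k+1}}$. Define $\phi$ by Proposition \ref{stokes}, with zero drift, initial value $u_0$ and source $-\varrho\,v\cdot\nabla v$.

For $1\le|\beta|\le k$ we have $\|[\partial^\beta,\varrho]\partial_t\phi\|\le C\|\partial_t\phi\|_{H^{|\beta|-1}}$. Induction on $|\beta|$, using difference quotients, together with \eqref{interp} gives
\[
\|\phi\|_{\XX^k_T}\le C\big(\|u_0\|_{H^{k+\alpha}}+T^{1-\frac1{2\alpha}}\Theta^2\big).
\]
So $v\mapsto\phi$ preserves the ball for suitable $\Theta$ and small $T$.

For two fields in the ball, $\|\varrho_1-\varrho_2\|_{L^\infty_T(L^2)}\le CT\|v_1-v_2\|_{\XX_T}$. Also $\partial_t\phi_i$ and $v_i\cdot\nabla v_i$ are bounded in $L^2_T(L^\infty)$. Proposition \ref{stokes} and \eqref{interp} then give
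\[
\|\phi_1-\phi_2\|_{\XX_T}\le C(\Theta)\,T^{1-\frac1{2\alpha}}\|v_1-v_2\|_{\XX_T}.
\]
The ball is closed in $\XX_T$, so for small $T$ there is a unique fixed point.

\emph{Step 2: continuation.} Suppose the left side of \eqref{crit} is finite on the finite lifespan of this solution. Then $\nabla\rho$ is bounded, and $u$ is bounded in $\XX^0$ by Proposition \ref{stokes}. Assume that $u$ is bounded in $\XX^j$ for some $j<k$. Then $w$ is bounded in $L^2(H^j)$.

We claim that multiplication by $\nabla\rho$ is bounded on $H^j$, uniformly in time. This is clear for $j=0$. For $j=1$ we have $\nabla^2u\in L^2(L^{1/(1-\alpha)})$, so the transport equation bounds $\nabla^2\rho$ in $L^{1/(1-\alpha)}$, and $\frac1{1-\alpha}>2$. For $j\ge2$ the transport equation bounds $\nabla\rho$ in $H^j$. This proves the claim.

For $|\beta|=j+1$, the field $\partial^\beta u$ solves the system of Proposition \ref{stokes} with $(\varrho,v)=(\rho,u)$ and
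\[
f=-[\partial^\beta,\rho]w-\rho[\partial^\beta,u\cdot\nabla]u,\qquad
\|f\|\le C\big(\|w\|_{H^j}+\|\nabla u\|_\infty\|u\|_{H^{j+1}}\big).
\]
By \eqref{lin} and Gronwall's lemma, $u$ is bounded in $\XX^{j+1}$. By induction $u$ is bounded in $\XX^k$, and then $\rho-1$ is bounded in $H^{k+1}$. Step 1 now extends the solution, a contradiction. This proves \eqref{crit}. Since the $\XX^2$ norm controls the left side of \eqref{crit}, the lifespan does not depend on $k$.

Finally, $\PP(\rho\,\partial_tu)=-\PP(\rho u\cdot\nabla u)-\Lambda^{2\alpha}u$. The operator $\PP\rho$ is coercive on divergence-free $L^2$ fields. By the commutator bound of Step 1, it is invertible on divergence-free $H^k$ fields. This gives smoothness in time.
\end{proof}

If $\|\nabla u_0\|\le z$, then $T_s>\tau(z)$. Otherwise \eqref{energy}, \eqref{sa} and \eqref{sc} would contradict \eqref{crit}. Repeating this from later times shows that the solution stays smooth as long as $Z$ stays bounded.

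\subsection{Rough density}

\begin{lemma}\label{compact}
Let $(\rho^n,u^n)$ be strong solutions on $[0,T]$ with $K^{-1}\le\rho^n\le K$ and $u^n$ bounded in $\XX_T\cap L^\infty_T(H^1)$. Suppose that $\rho^n(0)\to\rho_0$ weakly-$*$ and $u^n(0)\to u_0$ in $L^2$. Then, along a subsequence and for every $t$, $\rho^n(t)\to\rho(t)$ weakly-$*$ and $u^n(t)\to u(t)$ in $L^2$. Here $(\rho,u)$ is a strong solution with data $(\rho_0,u_0)$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem we may assume that $u^n\to u$ in $C([0,T];L^2_{\rm loc})$, and that $\rho^n(t)\to\rho(t)$ weakly-$*$ for every $t$. This suffices to pass to the limit in the weak formulation, and the limit is a strong solution.

Both terms on the left of \eqref{energy} are lower semicontinuous under this convergence, and the right side converges. Since the limit also satisfies \eqref{energy}, each term converges. Expanding the square gives $\int\rho^n|u^n-u|^2(t)\to0$.
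\end{proof}

Now let the data satisfy \eqref{data}, with $\|\nabla u_0\|\le z$. Mollify $u_0$, and mollify and truncate $\rho_0-1$. This preserves \eqref{data} and the bound $z$. The resulting smooth solutions exist on $[0,\tau(z)]$.

By \eqref{energy}, Proposition \ref{smooth} and $\partial_tu=w-u\cdot\nabla u$, they are bounded in $\XX_{\tau(z)}\cap L^\infty(H^1)$. Lemma \ref{compact} gives a strong solution on $[0,\tau(z)]$. It satisfies \eqref{sa}--\eqref{sc} by lower semicontinuity. In particular $\nabla u\in L^1(C^\gamma)$. Hence $\rho(t)=\rho_0\circ X_t^{-1}$, and every norm $\|\rho(t)-1\|_q$ is conserved.

\section{Proof of Theorem \ref{main}: the uniqueness part}\label{s6}

Let $(\rho,u)$ be the solution just constructed. Let $(\varrho,v)$ be a weak solution with the same data that satisfies \eqref{serrin}. We show that they agree on $[0,T]$ for some small $T\le\min\{1,\tau(z)\}$. Constants may depend on both solutions, but not on $T$. Set
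\[
h=v-u,\qquad b=\varrho-\rho,\qquad d=\|h\|_{L^2_T(L^2)} .
\]

\emph{The densities.} We have $\partial_tb+\Div(bu)=-\Div(\varrho h)$ and $b(0)=0$. Given $\varphi\in C_c^\infty$, test this equation with the Lipschitz function $\varphi\circ X_t\circ X_{t'}^{-1}$, $0\le t'\le t$, which is transported by $u$. The flow is bi-Lipschitz and preserves measure, so
\begin{equation}\label{Hm1}
\Big|\int b(t)\varphi\Big|\le C\int_0^t\|h(t')\|\,dt'\,\|\nabla\varphi\|\le Ct^{1/2}d\,\|\nabla\varphi\| .
\end{equation}
By approximation this holds for all $\varphi\in L^1\cap H^1$.

\emph{The velocities.} Proposition \ref{stokes}, with time reversed, gives $\phi\in\XX_T$ such that
\[
\varrho(\partial_t\phi+v\cdot\nabla\phi)-\Lambda^{2\alpha}\phi+\nabla P=h,\qquad\phi(T)=0,\qquad\|\phi\|_{\XX_T}\le Cd .
\]
By \eqref{drift} and density, $\phi$ is an admissible test field in the momentum equation of $(\varrho,v)$. Test the density equation of $(\varrho,v)$ with $u\cdot\phi$, and subtract. Using $\langle u,\Lambda^{2\alpha}\phi\rangle=-\langle\rho w,\phi\rangle$, we obtain
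\begin{equation}\label{dual}
d^2=\int_0^T\!\!\int b\,w\cdot\phi+\int_0^T\!\!\int\varrho\,(h\cdot\nabla u)\cdot\phi .
\end{equation}

Fix $s$ with $1<s<\alpha+\frac12$. Then $s<2\alpha$, and $H^s$ is an algebra contained in $H^1\cap L^\infty$. By \eqref{interp}, the last term of \eqref{dual} is at most
\[
Cd\,\|\nabla u\|_{L^\infty_T(L^2)}\|\phi\|_{L^2_T(H^s)}\le CT^{1-\frac s{2\alpha}}d^2 .
\]
By \eqref{Hm1}, \eqref{sb} and \eqref{interp}, an interval $(t/2,t)$ contributes to the first term at most
\[
Ct^{\frac12}d\,\|w\|_{L^2(t/2,t;H^s)}\|\phi\|_{L^2(t/2,t;H^s)}
\le Ct^{\frac12}\,t^{\frac{1-s}{2\alpha}-\frac12}\,t^{1-\frac s{2\alpha}}d^2
=Ct^{\frac{2\alpha+1-2s}{2\alpha}}d^2 .
\]
The exponent is positive, so we can sum over $t=2^{-j}T$. Hence $d^2\le CT^\theta d^2$ for some $\theta>0$. For small $T$ this gives $h=0$, and then $b=0$ by \eqref{Hm1}.

Strong solutions satisfy \eqref{serrin} for every finite admissible $p$, and they lie in $H^1$ at every time. We can therefore restart both the construction and the uniqueness argument at any time. This defines the maximal strong solution and proves parts (1) and (2) of Theorem \ref{main}.

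It also shows that \emph{\eqref{sa}--\eqref{sc} hold with the time origin moved to any $t_0<T^*$ at which $Z(t_0)\le z$.} In particular $Z$ is continuous on $(0,T^*)$.

\section{Proof of the global results}\label{s7}

\subsection{Decay of globally regular solutions}\label{s71}
Suppose $Z$ is bounded, so that $T^*=\infty$. Here constants may depend on the solution. Lemma \ref{L1} with $\mu=0$, interpolation and \eqref{energy} give
\[
\int_0^tW^2\le C+C\int_0^tZ^2,\qquad
\int_0^tZ^2\le C\Big(\int_0^tY^2\Big)^{2-\frac1\alpha}\Big(\int_0^tW^2\Big)^{\frac1\alpha-1}\le C\Big(\int_0^tW^2\Big)^{\frac1\alpha-1}.
\]
Since $\frac1\alpha-1<1$, it follows that $Z\in L^2(\RR_+)$.

So there is $t_0\in(\frac t4,\frac t2)$ with $Z(t_0)\le Ct^{-1/2}$. For large $t$ we have $\tau(Ct^{-1/2})\ge2t$, because $\frac\alpha{2\alpha-1}>1$. Applying \eqref{sa} and \eqref{sc} from $t_0$ gives
\[
Z(t)\le Ct^{-\frac12},\qquad\int_t^{2t}[\nabla u]_\gamma\le C_\gamma t^{\frac12-\frac1{2\alpha}}\qquad(0\le\gamma<2\alpha-1).
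\]
Thus $Z(t)\to0$. Summing over dyadic $t$ gives $\nabla u\in L^1(\RR_+;C^\gamma)$.

\subsection{Proof of Theorem \ref{main}(3)}
By Section \ref{s71} it suffices to prove \eqref{enst}. We may assume $u_0\ne0$. Put
\[
e=\|u_0\|,\qquad z_0=\|\nabla u_0\|,\qquad
\ell=\Rey^{\frac1{2\alpha-1}}=e\,z_0^{\frac{2-2\alpha}{2\alpha-1}},\qquad
\delta_q=\|\rho_0-1\|_q\,z_0^{\frac2{q(2\alpha-1)}} .
\]
We first prove \eqref{enst} under the assumption that, for some $q\in[\frac2\alpha,\infty]$ and a small $c_3=c_3(\alpha,K)$,
\begin{equation}\label{small2}
\delta_q(\ell^\alpha+\ell^{1-\alpha})\le c_3 .
\end{equation}

Let $z=2C_1z_0$, and let $T_1$ be the supremum of the $T<T^*$ such that $Z\le z$ on $[0,T]$. By \eqref{sa}, $Z\le C_1z_0$ on $[0,\tau(z_0)]$. For $\tau(z_0)\le t<T_1$, apply \eqref{sa} from the time $t-\tau(z)\ge0$. This gives
\begin{equation}\label{high}
\|\Lambda^{2\alpha}u(t)\|\le Cz\,\tau(z)^{\frac1{2\alpha}-1}=C_2z^2 .
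\end{equation}
Define $N$ by $N^{2\alpha-1}=Az$. We take $A=A(\alpha,K)$ large, with at least $A\ge1/c_*$ and $C_2^2z^2/A^2\le z_0^2$.

For $t<T_1$ let $I=\int_0^tW^2$ and $J=\int_0^tD$. We have $Y(0)^2\le e^{2-2\alpha}z_0^{2\alpha}$. Lemma \ref{L1} with $\mu=0$, \eqref{split}, \eqref{energy} and H\"older's inequality give
\[
I\le CY(0)^2+Cz^2\int_0^tZ^2\le Ce^{2-2\alpha}z_0^{2\alpha}+Cz^2e^{2\alpha}J^{1-\alpha}+CA^{-2}I .
\]
Fix $A$ so large that the last term can be absorbed. Now $N$ is a constant multiple of $z_0^{1/(2\alpha-1)}$, and Lemma \ref{LE} applies on $[0,T_1)$. Therefore
\begin{align*}
E(t)+J&\le z_0^2+C\delta_q^2\,z_0^{\frac{2-2\alpha}{2\alpha-1}}\big(e^{2-2\alpha}z_0^{2\alpha}+z_0^2e^{2\alpha}J^{1-\alpha}\big)\\
&=z_0^2\Big[1+C\delta_q^2\big(\ell^{2-2\alpha}+\ell^{2\alpha}(J/z_0^2)^{1-\alpha}\big)\Big].
\end{align*}
If $c_3$ is small, then $x=(E(t)+J)/z_0^2$ satisfies $x\le1+\frac14\max\{1,x\}$. Hence $E(t)\le\frac43z_0^2$.

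By \eqref{split} and \eqref{high}, for $\tau(z_0)\le t<T_1$,
\[
Z(t)^2\le\tfrac83z_0^2+C_2^2A^{-2}z^2\le4z_0^2 .
\]
Since $C_1\ge2$, we have $Z\le C_1z_0=z/2$ on $[0,T_1)$. By continuity $T_1=T^*$. Thus $T^*=\infty$ and \eqref{enst} holds.

It remains to deduce \eqref{small2} from \eqref{small}, which reads $\delta_q\ell^\alpha\le c_0$. Choose $\ell_0\le1$ with $2K\ell_0^{1-\alpha}\le c_3$. If $\ell\le\ell_0$, then \eqref{small2} holds with $q=\infty$, since $\delta_\infty\le K$. If $\ell>\ell_0$, then $\ell^{1-\alpha}\le\ell_0^{1-2\alpha}\ell^\alpha$, and \eqref{small2} holds once $c_0$ is small. \qed

\subsection{Proof of Theorem \ref{second}}
(1) Let $(\rho,u)$ be the solution with data $(\rho_0,u_0)$. Put $z=1+\sup Z$ and $t_j=j\tau(z)$. For large $n$ we have $\|\nabla u_0^n\|\le z$. So the solutions $(\rho^n,u^n)$ exist on $[0,t_1]$ and satisfy \eqref{sa}--\eqref{sc} uniformly.

By Lemma \ref{compact} and uniqueness, $\rho^n(t_1)\to\rho(t_1)$ weakly-$*$ and $u^n(t_1)\to u(t_1)$ in $L^2$. Since $u^n(t_1)$ is bounded in $H^{2\alpha}$, it also converges in $H^1$. Repeating the argument gives the same convergence at every $t_j$.

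By Section \ref{s71} and \eqref{energy}, $\Rey(u(t_j))\to0$. Fix $j$ with $K\Rey(u(t_j))^{\frac\alpha{2\alpha-1}}<c_0$. For large $n$, the data $(\rho^n,u^n)(t_j)$ then satisfy \eqref{small} with $q=\infty$. This proves (1).

(2) Let $\frac34\le\alpha<1$ and $\beta=\frac{2(1-\alpha)}{3\alpha-2}\le8(1-\alpha)$. By interpolation,
\begin{equation}\label{Z4}
Z^4\le Y^{8-\frac4\alpha}(KW)^{\frac4\alpha-4},\qquad\tfrac4\alpha-4\le\tfrac43 .
\end{equation}
Lemma \ref{L1} with $\mu=0$ and Young's inequality give, for $y=Y^2$,
\begin{equation}\label{ode}
y'+\tfrac1{2K}W^2\le C_Ky^{2+\beta},
\end{equation}
where $C_K$ does not depend on $\alpha$. If $y$ vanishes at some time, then $u=0$ from that time on. Otherwise $(y^{-\beta})'\ge-C_K\beta y$, and \eqref{energy} gives
\[
y(t)^{-\beta}\ge y(0)^{-\beta}\Big(1-\tfrac12KC_K\beta\,\|u_0\|^2y(0)^\beta\Big).
\]
Now $\|u_0\|^2y(0)^\beta\le\Rey^{\frac{2\alpha}{3\alpha-2}}$. So $y$ is bounded if $c_K$ is small. Then \eqref{ode}, \eqref{energy} and \eqref{Z4} give $W\in L^2(0,T^*)$ and $Z\in L^4(0,T^*)$.

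Hence every interval of length $\theta$ in $(0,T^*)$ contains a time at which $Z\le C\theta^{-1/4}$. For small $\theta$ we have $\tau(C\theta^{-1/4})\ge\theta$, because $\frac\alpha{4\alpha-2}<1$. By \eqref{sa}, $Z$ is bounded on $[0,T^*)$. \qed

\section{Proof of Proposition \ref{limits}}\label{s8}

\subsection{Growth of the enstrophy}
The example consists of thin fingers of heavy and light fluid in a rotating core. In polar coordinates $(r,\theta)$, let $U=\varpi(r)x^\perp$, where $\varpi$ is smooth, compactly supported and equal to $1$ for $r\le3$. Fix a nonzero $a\in C_c^\infty(1,2)$ with $0\le a\le1$.

Take $u_0=U/\nu$, so that $\Rey(u_0)=\Rey(U)/\nu$. Replacing $(\rho,u)$ by $(\rho,\nu u)(\nu t,x)$, we may work with dissipation $\nu\Lambda^{2\alpha}$ and initial velocity $U$.

Let $M\ge1$ be large, then $\eta>0$ small, then $\nu$ small. Put $n=\lfloor(\eta/\nu)^{\frac1{2\alpha}}\rfloor$ and $\epsilon=M/n\le\frac12$. For $0\le t\le1$ define
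\begin{gather*}
\tilde\rho=1+\epsilon\,a(r)\sin n(\theta-t),\qquad\Psi=\frac\epsilon n\,r^2a(r)\cos n(\theta-t),\\
V=\nabla^\perp\Psi,\qquad\tilde u=U+tV .
\end{gather*}
We take $\rho_0=\tilde\rho(0)$. If the solution ceases to exist by time $1$, its enstrophy is unbounded and we are done. Otherwise it is smooth on $[0,1]$. The constants below are independent of $M$, $\eta$ and $\nu$.

The radial component of $V$ is $(\tilde\rho-1)r$, and its angular component is $O(\epsilon/n)=O(\epsilon^2)$. Hence
\[
V-(\tilde\rho-1)x,\qquad V\cdot\nabla V,\qquad V\cdot\nabla\tilde\rho
\]
are $O(\epsilon^2)$ and supported in $\{1<r<2\}$. On that set $U=x^\perp$. Consequently $(\partial_t+U\cdot\nabla)\tilde\rho=0$ and $\partial_tV+U\cdot\nabla V+V\cdot\nabla U=2V^\perp=-2\nabla\Psi$. Therefore
\[
\tilde w:=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u=-\varpi^2x+V-2t\nabla\Psi+t^2V\cdot\nabla V .
\]
Since $\varpi^2x$ is a gradient, $\tilde\rho\tilde w$ equals a gradient plus a term that is $O(\epsilon^2)$ in $L^2$. Also $\nu\|\Lambda^{2\alpha}\tilde u\|\le C\nu\epsilon n^{2\alpha}\le C\epsilon\eta$. Thus $(\tilde\rho,\tilde u)$ solves the system with residuals $r_1,r_2$ of $L^2$ norm at most $C\epsilon(\epsilon+\eta)$. Moreover,
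\[
\|\nabla\tilde\rho\|_\infty+\|\nabla\tilde u\|_\infty+\|\tilde w\|_\infty\le CM .
\]

The differences $b=\rho-\tilde\rho$ and $h=u-\tilde u$ vanish at $t=0$ and satisfy
\[
\dot b=-h\cdot\nabla\tilde\rho-r_1,\qquad
\rho\dot h+\nu\Lambda^{2\alpha}h+\nabla P=-\rho h\cdot\nabla\tilde u-b\tilde w-r_2 .
\]
The $L^2$ energy estimate gives $\|h(1)\|\le Ce^{CM}\epsilon(\epsilon+\eta)$. Since $\|V\|\ge c\epsilon$, this is at most $\frac12\|V(1)\|$ when $\eta$ and then $\nu$ are small. So, at $t=1$,
\[
c\epsilon^2\le\langle u-U,V\rangle=-\langle\curl(u-U),\Psi\rangle\le C\frac\epsilon n\big(\|\nabla u\|+\|\nabla U\|\big).
\]
Hence $\|\nabla u(1)\|+\|\nabla U\|\ge cM$. Choose $M$ so that this forces $\|\nabla u(1)\|>B\|\nabla U\|$. Finally, $\|\rho_0-1\|_\infty\le2M(\nu/\eta)^{\frac1{2\alpha}}$, which proves (1). \qed

\subsection{Nonexistence of Lipschitz solutions for $\alpha<\frac12$}\label{s82}
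Let $(s_j)_{j\ge1}$ enumerate the rationals, and put
\[
f(s)=e^{-s^2}\Big(1+\sum_j2^{-j}1_{\{s>s_j\}}\Big),\qquad\rho_0(y)=1+\epsilon f(y_1)f(y_2),\qquad\epsilon>0 .
\]
Suppose that $(\rho,u)$ is a weak solution with $u$ bounded and $\nabla u\in L^1_T(L^\infty)$. Its flow $X_t$ is bi-Lipschitz and preserves measure, and $\rho(t)\circ X_t=\rho_0$. Since $2\alpha<1$, the singular integral defining $g=-\Lambda^{2\alpha}u$ converges absolutely. Hence $g\in L^1_T(L^\infty)$, and $g(t)$ is continuous for almost every $t$.

Let $\varphi\in C_c^\infty(\RR^2)$ and $\eta\in C_c^\infty(0,T)$. The field $\Phi=\nabla^\perp(\varphi\circ X_t^{-1})$ is bounded, compactly supported and divergence free. It satisfies
\[
\Phi\circ X_t=(\nabla^\perp\varphi\cdot\nabla)X_t,\qquad\partial_t\Phi+u\cdot\nabla\Phi=\Phi\cdot\nabla u .
\]
We may test the momentum equation with $\eta\Phi$, by mollifying in $x$ and using Friedrichs' commutator lemma. Put $v=u\circ X_t$ and change variables. The result is $\int(\rho_0m+G)\cdot\nabla^\perp\varphi=0$, where $m$ and $G$ are the bounded fields
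\[
m_j=\int_0^T\big(\eta'\,v\cdot\partial_jX_t+\eta\,v\cdot\partial_jv\big)dt,\qquad
G_j=\int_0^T\eta\,(g\circ X_t)\cdot\partial_jX_t\,dt .
\]
Thus $\rho_0m+G=\nabla P$ for a Lipschitz function $P$.

If $F$ is Lipschitz, the map $y_1\mapsto\partial_2F(y_1,\cdot)$ is weakly-$*$ continuous into $L^\infty(\RR)$. This property survives multiplication by a bounded continuous function. By dominated convergence in $t$, the functions $m_2$, $G_2$ and $\partial_2P$ all have it.

Hence, for $\zeta\in L^1(\RR)$, the function $J(y_1)=\int f(y_2)m_2(y)\zeta(y_2)\,dy_2$ is continuous. Moreover,
\[
\epsilon f(y_1)J(y_1)=\int(\partial_2P-G_2-m_2)\,\zeta\,dy_2
\]
for almost every $y_1$, and the right side is continuous. Since $f$ jumps at every rational, $J$ vanishes at every rational, and so $J\equiv0$. This gives $m_2=0$. By symmetry $m_1=0$.

It follows that $G$ is a gradient for every $\eta$. So, for almost every $t$, we have $\int g(t)\cdot\nabla^\perp(\varphi\circ X_t^{-1})=0$ for all $\varphi\in C_c^\infty$. By approximation this holds for all compactly supported Lipschitz $\varphi$, and thus $\curl g(t)=0$. Since $u(t)\in L^2$ is divergence free, $u=0$. The weak formulation then gives $\PP(\rho_0u_0)=0$, so $u_0=0$. This proves (2). \qed

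\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72 (1993), 247--286.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002), 659--682.
\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente and L. Mart\'inez-Zoroa, Vorticity blow-up for the 2D incompressible non-homogeneous Euler equations with uniform $C^{1,\sqrt{4/3}-1-\varepsilon}$ force, arXiv:2605.29866.
\bibitem{D25} R. Danchin, Global well-posedness for two-dimensional inhomogeneous viscous flows with rough data via dynamic interpolation, \emph{Anal. PDE} 18 (2025), 1231--1270.
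\bibitem{DM12} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} 65 (2012), 1458--1480.
\bibitem{DM13} R. Danchin and P. B. Mucha, Incompressible flows with piecewise constant density, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 991--1023.
\bibitem{DM19} R. Danchin and P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, \emph{Comm. Pure Appl. Math.} 72 (2019), 1351--1385.
\bibitem{DW} R. Danchin and S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equation with only bounded density, in critical regularity spaces, arXiv:2201.11011.
\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier--Stokes equations, \emph{Ann. Inst. Fourier} 53 (2003), 1387--1424.
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, On the density patch problem for the 2-D inhomogeneous Navier--Stokes equations, arXiv:2406.07984.
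\bibitem{HSWZ2} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.
\bibitem{HPZ} J. Huang, M. Paicu and P. Zhang, Global solutions to 2-D inhomogeneous Navier--Stokes system with general velocity, \emph{J. Math. Pures Appl.} 100 (2013), 806--831.
\bibitem{Li} D. Li, On Kato--Ponce and fractional Leibniz, \emph{Rev. Mat. Iberoam.} 35 (2019), 23--100; arXiv:1609.01780.
\bibitem{LMX} Y. Li, Q. Miao and L. Xue, Global well-posedness for 2D fractional inhomogeneous Navier--Stokes equations with rough density, \emph{Nonlinearity} 36 (2023), 3866--3908; statements are quoted from arXiv:2111.12235.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
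\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, Global unique solvability of inhomogeneous Navier--Stokes equations with bounded density, \emph{Comm. Partial Differential Equations} 38 (2013), 1208--1234.
\bibitem{PT} C. Prange and J. Tan, Free boundary regularity of vacuum states for incompressible viscous flows in unbounded domains, preprint, 2023.
\bibitem{SV} S. \v Skondri\'c and A. Violini, On Lions' density patch problem at a critical level of regularity, arXiv:2604.16017.
\bibitem{WY} D. Wang and Z. Ye, Global existence and exponential decay of strong solutions for the inhomogeneous incompressible Navier--Stokes equations with vacuum, arXiv:1806.04464.
\end{thebibliography}
\end{document}
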